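\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\wt}{\widetilde}
\newcommand{\Om}{\Omega_3^{(2)}}
\newcommand{\Omt}{\Omega_3^{(2),\mathrm{top}}}

\begin{document}

\title{$L^2$--acyclic bordism in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the surgery-theoretic description of $L^2$--acyclic bordism fails for 3--manifolds in the smooth category. If $G$ is infinite and virtually residually torsion-free nilpotent, then the smooth bordism group of $L^2$--acyclic 3--manifolds over $G$ contains a free abelian group of infinite rank whose elements have vanishing Witt obstruction and bound topologically. The proof combines an induction on the Hirsch length with Heegaard Floer correction terms with twisted coefficients.
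\end{abstract}

\maketitle

\section{Introduction}

In high dimensions, surgery theory reduces the question of whether a manifold has an acyclic filling to bordism and the algebra of Hermitian forms. For smooth 4--dimensional fillings and integer or rational coefficients this reduction fails: the Poincar\'e sphere bounds no rational homology ball. Much less is known if acyclicity is measured by the $L^2$--Betti numbers of an infinite cover. An $L^2$--acyclic 4--manifold need not be spin, and its ordinary intersection form can be indefinite of any even rank. Thus the usual gauge-theoretic obstructions do not apply to it. The purpose of this paper is to find obstructions that do.

\subsection{The main results}
Let $G$ be a discrete group. A manifold \emph{over $G$} is a compact oriented manifold $X$ with a regular $G$--cover $\wt X$, not necessarily connected. It is \emph{$L^2$--acyclic} if all the $L^2$--Betti numbers $b^{(2)}_i(X;G)$ of this cover vanish. Closed $L^2$--acyclic 3--manifolds over $G$, up to smooth $L^2$--acyclic bordism, form an abelian group $\Om(G)$. We write $\Omt(G)$ for the group obtained by allowing topological bordisms.

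Such groups were introduced, in all dimensions, by Cappell, Davis and Weinberger \cite{CDW}. For groups like $\Z^k$ they announced a computation in high dimensions, in terms of ordinary bordism and the Witt groups of the field of fractions $\cK_G$ of $\Q G$. (We rely on announcements for this attribution, and we use none of their results.) Surgery in the middle dimension is not available on 4--manifolds, which leaves the following problem.

\begin{question}\label{Q:main}
Let $Y$ be an $L^2$--acyclic 3--manifold over $G$. Suppose that $Y$ bounds a smooth 4--manifold over $G$ whose intersection form is trivial in the Witt group of $\cK_G$. Does $Y$ bound a smooth $L^2$--acyclic 4--manifold over $G$?
\end{question}

Let $\cN$ be the class of groups having a finite index subgroup which is residually torsion-free nilpotent. It contains all finitely generated virtually nilpotent groups. It also contains many non-amenable groups, among them free groups, surface groups, braid groups \cite{FR}, right-angled Artin groups \cite{DK}, and fundamental groups of closed hyperbolic 3--manifolds \cite{Agol}.

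\begin{theorem}\label{T:main}
Let $G$ be an infinite group in $\cN$. The kernel of
\[
\Om(G)\longrightarrow\Omt(G)
\]
contains a free abelian subgroup of infinite rank. Every element of this subgroup is represented by the boundary of a smooth 4--manifold $W$ over $G$ such that $H_2(\wt W;\Q)$ is a free $\Q G$--module with hyperbolic intersection form.
\end{theorem}

In particular, the answer to Question~\ref{Q:main} is negative. Since the forms are already hyperbolic over $\Q G$, this does not depend on the ring in which the Witt obstruction is measured. The generators are explicit. They are connected sums of $S^1\times S^2$ with the Poincar\'e sphere or with surgeries on a Whitehead double.

The obstruction is Theorem~\ref{T:obstruction}, which constrains the correction terms of a rational homology sphere with an $L^2$--acyclic filling. Its simplest case reads as follows.

\begin{theorem}\label{T:d}
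Let $X$ be a smooth 4--manifold over $G\in\cN$ with $b_2^{(2)}(X;G)=0$. If $\partial X$ is an integer homology sphere over which the cover is trivial, then $d(\partial X)=0$.
\end{theorem}

For the trivial group this is due to Ozsv\'ath and Szab\'o \cite{OS03}. The same method restricts the knots which are slice in an infinite cover.

\begin{theorem}\label{T:knots}
Let $X$ be a closed smooth 4--manifold over $G\in\cN$ with $b_2^{(2)}(X;G)=0$. If the $0$--trace of a knot $K$ embeds smoothly in $\wt X$, then $d(S^3_{\pm1}(K))=0$, and hence $\tau(K)=0$.
\end{theorem}

The closest earlier work concerns $G=\Z$. For 3--manifolds with the homology of $S^1\times S^2$, the relation above is a version of Kawauchi's $\wt H$--cobordism \cite{Kaw}. Levine and Ruberman \cite{LR} used the twisted correction terms of Behrens and Golla \cite{BG} to compare cross-sections of an infinite cyclic cover. Such an argument relies on arbitrarily long pieces of the cover having the same boundary, and for a general group there are no such pieces. Bohr \cite{Bohr} and Friedl, Hambleton, Melvin and Teichner \cite{FHMT} applied gauge theory to large finite covers, which in their work are spin or definite.

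Our finite covers are neither. Instead, in Section~\ref{S:surfaces} we make the intersection form vanish by passing to finite covers and removing surfaces whose total genus is small compared with the degree. This creates boundary components $F\times S^1$. In Section~\ref{S:fillings} we bound their contribution using the computation of their twisted correction terms in \cite{BG}. The examples are in Section~\ref{S:applications}.

We stress two limitations. We do not address the topological version of Question~\ref{Q:main}, and the class $\cN$ does not contain all polycyclic groups.

\subsection{Notation and terminology}
Manifolds are smooth and oriented unless we say otherwise. They need not be connected. A 4--manifold has \emph{vanishing form} if the intersection number of any two classes in its second homology is zero. We write $nY$ for the disjoint union of $n$ copies of $Y$, and $g(F)$ for the genus of a closed connected surface $F$. The $p$--primary part of a finite abelian group $M$ is $M_p$. Floer homology has coefficients in $\Z/2$.

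\section{Review of $L^2$--Betti numbers and correction terms}

\subsection{$L^2$--Betti numbers}
Our general reference is \cite{Luck}. The $L^2$--Betti numbers of a finite complex or pair over $G$ are the von Neumann dimensions of its $L^2$--homology, and dimension is additive in exact sequences. We need three further facts.
\begin{enumerate}
\item[(L1)] If $H\le G$ has finite index, then $b_i^{(2)}(\wt X/H;H)=[G:H]\,b_i^{(2)}(X;G)$. The $L^2$--Betti numbers do not change if the cover is induced up to a larger group \cite[Theorem~1.35]{Luck}.
\item[(L2)] If $G$ is finitely generated, torsion-free and nilpotent, then $\Q G$ is a Noetherian domain. Its skew field of fractions $\cK_G$ is flat over $\Q G$, and $b_i^{(2)}(X;G)=\dim H_i(X;\cK_G)$. See \cite{Lin} and \cite[Chapter~10]{Luck}.
\item[(L3)] If $N_1\supset N_2\supset\cdots$ are normal subgroups of $G$ with trivial intersection and amenable quotients, then $b_i^{(2)}(X;G/N_j)$ converges to $b_i^{(2)}(X;G)$ \cite{Clair,Schick}.
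\end{enumerate}

For a 4--manifold $X$ over $G$, let $r(X;G)$ be the dimension of the image of $H_2(X)\to H_2(X,\partial X)$ in $L^2$--homology. The exact sequence of the pair expresses $r(X;G)$ as an alternating sum of $L^2$--Betti numbers of $X$, $\partial X$ and $(X,\partial X)$. Therefore (L1) and (L3) hold for $r$ as well.

For a group as in (L2), $r(X;G)$ is the rank of the Hermitian intersection form $\lambda$ on $H_2(X;\cK_G)$. This form is extended from the equivariant intersection form on $H_2(\wt X;\Q)$. So for these groups $r(X;G)=0$ if and only if $\wt X$ has vanishing form.

\begin{lemma}\label{L:descent}
Let $X$ be a 4--manifold over $G$ with $b_2^{(2)}(X;G)=0$, and let $H\le G$ be residually torsion-free nilpotent of finite index. Then $X'=\wt X/H$ has a regular cover with vanishing form whose group is finitely generated, torsion-free and nilpotent. If $\wt X$ is trivial over $\partial X$, this cover is trivial over $\partial X'$.
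\end{lemma}

\begin{proof}
Since $X'$ is compact, its $H$--cover is induced from a finitely generated subgroup $H'\le H$. By (L1), $b_2^{(2)}(X';H')=0$. The terms $N_j$ of the rational lower central series of $H'$ have trivial intersection, and each $H'/N_j$ is finitely generated, torsion-free and nilpotent. By (L2) and (L3), the numbers $b_2^{(2)}(X';H'/N_j)$ are integers converging to zero. So they vanish for large $j$, and the corresponding cover has the required properties.
\end{proof}

\subsection{Twisted correction terms}
Let $Y$ be a closed connected 3--manifold and $\ft$ a spin$^c$ structure with torsion first Chern class. Behrens and Golla define a rational number $\underline d(Y,\ft)$ from Heegaard Floer homology with fully twisted coefficients, and they set $\delta(Y,\ft)=4\underline d(Y,\ft)+2b_1(Y)$.

\begin{theorem}[{\cite[Theorem~1.1, Section~3 and Theorem~6.1]{BG}}]\label{T:BG}
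The invariant $\delta$ has the following properties.
\begin{enumerate}
\item If $Z$ is connected and negative semidefinite with boundary $Y$, and $\fs$ extends $\ft$ over $Z$, then $c_1^2(\fs)+b_2^-(Z)\le\delta(Y,\ft)$.
\item It is additive under connected sums, and $\delta=4d$ for rational homology spheres.
\item The unique torsion spin$^c$ structure on $F\times S^1$ has $\delta=8\lceil g(F)/2\rceil$.
\end{enumerate}
\end{theorem}

We also use that $d(-Y,\ft)=-d(Y,\ft)$ for rational homology spheres \cite{OS03}.

\section{Surfaces in nilpotent covers}\label{S:surfaces}

This section is purely topological. Its goal is to trade an infinite cover with vanishing form for a compact manifold with vanishing form, at the price of a little extra boundary.

\begin{theorem}\label{T:trade}
Let $G$ be finitely generated, torsion-free and nilpotent. Let $X$ be a 4--manifold over $G$ such that $\wt X$ has vanishing form and is trivial over $\partial X$. Then for every $\varepsilon>0$ there are an integer $n\ge1$ and a compact 4--manifold $Z$ with vanishing form such that
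\begin{equation}\label{E:trade}
\partial Z=n\,\partial X\ \sqcup\ \bigsqcup_i F_i\times S^1
\qquad\text{and}\qquad
\sum_i\big(g(F_i)+1\big)\le\varepsilon n.
\end{equation}
\end{theorem}

We first record the form in which the theorem will mostly be used.

\begin{corollary}\label{C:trade}
The conclusion of Theorem~\ref{T:trade} holds for every 4--manifold $X$ over $G\in\cN$ with $b_2^{(2)}(X;G)=0$ whose cover is trivial over $\partial X$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:trade} to the manifold $X'$ of Lemma~\ref{L:descent}. Its boundary consists of $[G:H]$ copies of $\partial X$.
\end{proof}

The proof of the theorem divides $G$ by one central element at a time. The quotient cover usually has a non-zero intersection form. We will see that this form has small rank, and that it can be removed using surfaces chosen before taking the quotient.

\subsection{Embedded generators}
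The first lemma is a standard tubing argument; compare the use of surfaces that lift to covers in \cite{COT}.

\begin{lemma}\label{L:tubing}
Let $X$ and $G$ be as in Theorem~\ref{T:trade}. There are finitely many disjoint, closed, connected, oriented surfaces $S_1,\dots,S_l$ embedded in the interior of $X$, with trivial normal bundles, which lift to $\wt X$ and whose lifts span $H_2(\wt X;\Q)$.
\end{lemma}

\begin{proof}
As $\Q G$ is Noetherian, $H_2(\wt X;\Q)$ is a finitely generated module. Represent generators by maps of closed connected oriented surfaces $\wt S_1,\dots,\wt S_l$ to $\wt X$. We may assume that their projections $S_i$ to $X$ are generic immersions, transverse to one another.

A double point in $X$, with an ordering of its two sheets, corresponds to a crossing of $\wt S_i$ with $h\wt S_j$ for a unique $h\in G$. Exchanging the sheets replaces the label $(i,j,h)$ with $(j,i,h^{-1})$. Since $G$ is torsion-free, these labels agree only if $i=j$ and $h=1$. For any other label, the signed number of double points is $\wt S_i\cdot h\wt S_j=0$. By adding local kinks we arrange that the signed number of double points labelled $(i,i,1)$ is zero too. Thus the double points come in pairs with equal labels and opposite signs.

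Given a pair labelled $(i,j,h)$, join its two points by an embedded arc in the surface $S_j$ which ends on their second sheets and avoids all other double points. Remove a disc around each point from the first sheet, and join the resulting circles by the normal circle bundle of the arc. The new surface $S_i$ is oriented, because the signs are opposite. The tube lifts along an arc in $h\wt S_j$ with both ends on $\wt S_i$. So the new surface lifts to $\wt X$ and represents the same class there.

This removes the pair and creates no new double points. After removing all pairs, the $S_i$ are embedded and disjoint. The normal Euler number of $S_i$ is then $\wt S_i\cdot\wt S_i=0$.
\end{proof}

\subsection{Dividing by a central element}

\begin{lemma}\label{L:central}
Let $\Lambda$ be finitely generated, torsion-free and nilpotent, and let $z\ne1$ be a central element such that $\Gamma=\Lambda/\langle z\rangle$ is torsion-free. Let $X$ be a 4--manifold over $\Lambda$ whose cover $\wt X$ is trivial over $\partial X$. Let $L\subset H_2(X;\cK_\Gamma)$ be the span of the image of $H_2(\wt X;\Q)$. Then $\lambda$ vanishes on $L^\perp\times L^\perp$.
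\end{lemma}

\begin{proof}
Write $R=\Q\Lambda$, $u=z-1$ and $\cK=\cK_\Gamma$. We first localise $R$ at $u$. Since $R/uR=\Q\Gamma$ is a domain, the set $T=R\setminus uR$ is multiplicatively closed. It is invariant under the involution of $R$, because $\bar u=-z^{-1}u$. As $R$ is free over $\Q[z^{\pm1}]$, every non-zero element of $R$ has the form $u^kb$ with $k\ge0$ and $b\in T$.

Given $a\in R$ and $b\in T$, the Ore condition for $R$ gives an equation $b'a=a'b$ with $b'\ne0$. If $u$ divides $b'$, then it divides $a'$, and we can cancel it. So we may take $b'\in T$. Hence the Ore localisation $\cD=T^{-1}R$ exists. It is a ring with involution, it is flat over $R$, and $\cD/u\cD=\cK$. By flatness, $L$ is the image of $H_2(X;\cD)\to H_2(X;\cK)$.

Every non-zero element of $\cD$ is a unit times a power of the central element $u$. By row and column operations, the chain complex $C_*(X;\cD)$ is therefore a direct sum of complexes of the forms
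\[
0\to\cD\to0
\qquad\text{and}\qquad
0\to\cD\xrightarrow{\,u^k\,}\cD\to0.
\]
This gives a basis of $H_2(X;\cK)$ with one vector for each summand of the following kinds:
\begin{enumerate}
\item[(a)] a single copy of $\cD$ in degree $2$;
\item[(b)] multiplication by $u^k$, with $k>0$, from degree $3$ to degree $2$;
\item[(c)] multiplication by $u^k$, with $k>0$, from degree $2$ to degree $1$.
\end{enumerate}
The vectors of kinds (a) and (b) span $L$. A summand of kind (c) contributes $\cD/u^k\cD$ to $H^2(X;\cD)$, and this maps onto its contribution to $H^2(X;\cK)$. Consequently, every class in $H^2(X;\cK)$ that vanishes on $L$ is the reduction of a torsion class in $H^2(X;\cD)$.

Now let $x\in L^\perp$. The Poincar\'e dual of its image in $H_2(X,\partial X;\cK)$ vanishes on $L$. By naturality of duality, this image is the reduction of a torsion class $v\in H_2(X,\partial X;\cD)$. Since the cover is trivial over the boundary, $H_1(\partial X;\cD)$ is free. Hence $\partial v=0$, and $v$ comes from a class $w\in H_2(X;\cD)$. The reduction $w'$ of $w$ lies in $L$ and has the same image as $x$ in $H_2(X,\partial X;\cK)$. So $\lambda(x,y)=\lambda(w',y)=0$ for all $y\in L^\perp$.
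\end{proof}

\subsection{The proof of Theorem~\ref{T:trade}}

\begin{proof}
We use induction on the Hirsch length of $G$. If $G$ is trivial, take $Z=X$ and $n=1$.

Otherwise, choose surfaces $S_1,\dots,S_l$ as in Lemma~\ref{L:tubing}, and let $g\ge0$ bound their genera. Let $s\ne1$ be central in $G$, and put $G_j=G/\langle s^{j!}\rangle$. By (L3), $r(X;G_j)$ converges to $r(X;G)=0$. Fix $j$ such that
\begin{equation}\label{E:small}
(g+1)\,r(X;G_j)\le\varepsilon/2,
\end{equation}
and put $z=s^{j!}$. The finitely generated nilpotent group $G_j$ has a torsion-free subgroup $\Gamma$ of some finite index $m$. Let $\Lambda\le G$ be its preimage, so that $\Gamma=\Lambda/\langle z\rangle$. The manifold $X'=\wt X/\Lambda$ is an $m$--fold cover of $X$ with boundary $m\,\partial X$. It is a manifold over $\Lambda$, and hence over $\Gamma$. By (L1), $r(X';\Gamma)=m\,r(X;G_j)$.

The preimage of each $S_i$ in $X'$ consists of $m$ copies of $S_i$. The classes of all these copies span the subspace $L\subset H_2(X';\cK_\Gamma)$ of Lemma~\ref{L:central}. Among them choose $F_1,\dots,F_k$ whose classes form a basis of the image of $L$ in $H_2(X',\partial X';\cK_\Gamma)$. Then $k\le r(X';\Gamma)$, so \eqref{E:small} gives
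\[
\sum_{i=1}^k\big(g(F_i)+1\big)\le\varepsilon m/2.
\]

Let $X''$ be the complement in $X'$ of open tubular neighbourhoods of $F_1,\dots,F_k$. Its boundary is $m\,\partial X\sqcup\bigsqcup_i F_i\times S^1$, and its $\Gamma$--cover is trivial over this boundary. A 2--cycle in the $\Gamma$--cover of $X''$ misses every lift of every $F_i$. The value of $\lambda$ depends only on the image of either argument in relative homology, so the class of such a cycle lies in $L^\perp$. By Lemma~\ref{L:central}, the $\Gamma$--cover of $X''$ has vanishing form.

The Hirsch length of $\Gamma$ is smaller than that of $G$. Apply the inductive hypothesis to $X''$ and $\varepsilon/2$. We obtain a compact manifold $Z$ with vanishing form, whose boundary consists of $n'$ copies of $\partial X''$ and further products $F\times S^1$ with $\sum(g(F)+1)\le\varepsilon n'/2$. Put $n=mn'$. Then $\partial Z$ has the form required in \eqref{E:trade}, and the sum there is at most $n'\varepsilon m/2+\varepsilon n'/2\le\varepsilon n$.
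\end{proof}

\section{Fillings with vanishing form}\label{S:fillings}

We have no control over the torsion in the homology of $Z$. Nevertheless, many spin$^c$ structures extend over it.

\begin{proposition}\label{P:bound}
Let $Y$ be a rational homology sphere, and let $Z$ be a compact 4--manifold with vanishing form and $\partial Z=nY\sqcup\bigsqcup_iF_i\times S^1$. There are a subgroup $M\le H^2(Y)^n$ and a conjugation-invariant $M$--orbit $\mathcal S\subset\mathrm{Spin}^c(Y)^n$ such that:
\begin{enumerate}
\item $|M_p|^2\ge|H^2(Y)_p|^n$ for every prime $p$;
\item every $(\ft_1,\dots,\ft_n)\in\mathcal S$ satisfies
\[
\Big|\sum_{j=1}^n d(Y,\ft_j)\Big|\le\sum_i\big(g(F_i)+1\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Taking the connected sum of its components, we may assume that $Z$ is connected. For any spin$^c$ structure $\fs$ on $Z$ and any $x\in H_2(Z)$, we have $\langle c_1(\fs),x\rangle\equiv x\cdot x=0$ modulo $2$. So some $a\in H^2(Z)$ evaluates as $\frac12c_1(\fs)$, and $c_1(\fs-a)$ is torsion. Thus the torsion spin$^c$ structures on $Z$ form a non-empty set. It is a single orbit of the torsion subgroup of $H^2(Z)$, and it is invariant under conjugation. Let $\mathcal S$ and $M$ be the restrictions of this set and this subgroup to $nY$.

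To prove (1), let $A$ be the kernel of $H_1(nY)\to H_1(Z)$. The restriction map on torsion in $H^2$ is dual to the map on torsion in $H_1$, so $|M_p|=|H_1(nY)_p|/|A_p|$. Represent two classes of $A$ by disjoint 1--cycles $x$ and $y$, bounding 2--chains $\alpha$ and $\beta$ in $Z$. Cap off $\alpha$ and $\beta$ with rational 2--chains in $nY$. The resulting rational classes have intersection number $\alpha\cdot\beta\pm\operatorname{lk}(x,y)$. This is zero, so $\operatorname{lk}(x,y)$ is an integer. Hence $A$ is isotropic for the non-singular linking form of $nY$, and $|A_p|^2\le|H_1(nY)_p|$. This gives (1).

To prove (2), remove from $Z$ neighbourhoods of arcs joining its boundary components, so that the new boundary is their connected sum. The resulting manifold still has vanishing form. Apply Theorem~\ref{T:BG} to a torsion spin$^c$ structure extending $(\ft_1,\dots,\ft_n)$. We get
\[
0\le4\sum_jd(Y,\ft_j)+\sum_i8\lceil g(F_i)/2\rceil
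\le4\sum_jd(Y,\ft_j)+4\sum_i\big(g(F_i)+1\big).
\]
The manifold $-Z$ also has vanishing form, and $F_i\times S^1$ has an orientation-reversing diffeomorphism. So the same inequality holds with $-d$ in place of $d$.
\end{proof}

Combining this with Corollary~\ref{C:trade} gives our obstruction.

\begin{theorem}\label{T:obstruction}
Let $Y$ be a rational homology sphere bounding a 4--manifold $X$ over $G\in\cN$, where $b_2^{(2)}(X;G)=0$ and the cover is trivial over $Y$. For every $\varepsilon>0$ there are an integer $n\ge1$, a subgroup $M\le H^2(Y)^n$ with $|M_p|^2\ge|H^2(Y)_p|^n$ for all $p$, and a conjugation-invariant $M$--orbit in $\mathrm{Spin}^c(Y)^n$ on which
\[
\Big|\sum_{j=1}^nd(Y,\ft_j)\Big|\le\varepsilon n.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:d}]
An integer homology sphere has only one spin$^c$ structure. So Theorem~\ref{T:obstruction} gives $|d(\partial X)|\le\varepsilon$ for every $\varepsilon>0$.
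\end{proof}

\section{Computations and applications}\label{S:applications}

\subsection{Surgeries on a Whitehead double}
Let $P$ be $+1$--surgery on the right-handed trefoil, so that $d(P)=-2$. Let $J$ be the positive untwisted Whitehead double of this trefoil, and let $U$ be the unknot. For an odd prime $p$, put
\[
Y_p=S^3_{p^2/(p+1)}(J),\qquad L_p=S^3_{p^2/(p+1)}(U).
\]
Both have second cohomology $\Z/p^2$. Whenever $H^2(Y)$ has odd order, we identify it with $\mathrm{Spin}^c(Y)$ by taking the spin structure as the origin. Conjugation then becomes multiplication by $-1$.

\begin{lemma}\label{L:fillings}
Each of $P$ and $Y_p$ bounds a topological rational homology ball. Each also bounds a smooth 4--manifold with rational intersection form $\langle1\rangle\oplus\langle-1\rangle$.
\end{lemma}

\begin{proof}
The lens space $L_p$ bounds a smooth rational homology ball \cite{CH}. By Freedman's theorems, $P$ bounds a contractible topological manifold and $J$ is topologically slice \cite{FQ}. Surgery along a locally flat concordance gives a topological homology cobordism from $Y_p$ to $L_p$. This proves the first claim.

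Both $J$ and the trefoil are unknotted by one crossing change. Attach a $\pm1$--framed 2--handle along a crossing circle which has linking number zero with the knot. This gives cobordisms with form $\langle\pm1\rangle$ from $Y_p$ to $L_p$ and from $P$ to $S^3$. Cap them off with rational homology balls, and take the connected sum with $\mathbb{CP}^2$ in the appropriate orientation.
\end{proof}

\begin{lemma}\label{L:d}
Let $C_p\le H^2(Y_p)$ be the subgroup of order $p$. Then $d(Y_p,0)=0$ and $\sum_{x\in C_p}d(Y_p,x)=-4$.
\end{lemma}

\begin{proof}
For $a/b>0$, use the standard affine labelling of the spin$^c$ structures on $a/b$--surgery by $i\in\Z/a$, in which conjugation is $i\mapsto b-1-i$ \cite{OS11}. Ni and Wu \cite[Proposition~1.6]{NW} show that, for $0\le i<a$,
\[
d(S^3_{a/b}(J),i)=d(S^3_{a/b}(U),i)-2\max\big\{V_{\lfloor i/b\rfloor}(J),\,V_{\lceil(a-i)/b\rceil}(J)\big\}.
\]
The knot $J$ has genus one, so $V_k(J)=0$ for $k\ge1$ and $V_0(J)\le1$. Since $\tau(J)=1$ \cite{Hed}, we have $V_0(J)=1$ \cite{HW}. So the last term equals $-2$ for $0\le i<b$ and vanishes otherwise.

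Take $a=p^2$ and $b=p+1$. The spin structure has label $p(p+1)/2$, so $C_p$ consists of the labels $pk$ with $0\le k<p$. The recursion for lens spaces \cite[Proposition~4.8]{OS03} gives
\[
d(L_p,pk)=\frac{(2k-p-1)^2}{4(p+1)}-\frac14-d\big(S^3_{p+1}(U),-k\big)=0.
\]
Thus $d(Y_p,\cdot)$ equals $-2$ at the labels $0$ and $p$, and vanishes on the rest of $C_p$. Neither of these two labels is the spin structure.
\end{proof}

The next argument sums correction terms over elements of prime order, as in the concordance obstructions of Grigsby, Ruberman and Strle \cite{GRS} and of Hedden, Livingston and Ruberman \cite{HLR}. We need a version which tolerates the error $\varepsilon n$.

\begin{proposition}\label{P:independent}
Let $Y$ be the connected sum of $c$ copies of $P$ and $c_p$ copies of $Y_p$, for finitely many odd primes $p$, where negative coefficients indicate reversed orientation. If $Y$ satisfies the hypotheses of Theorem~\ref{T:obstruction}, then $c$ and all the $c_p$ vanish.
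\end{proposition}

\begin{proof}
Fix $\varepsilon>0$, and take $n$, $M$ and an orbit $t+M$ as in Theorem~\ref{T:obstruction}. Invariance under conjugation gives $2t\in M$. As $H^2(Y)$ has odd order, the orbit is $M$ itself. So the function $f(x)=\sum_jd(Y,x_j)$ satisfies $|f|\le\varepsilon n$ on $M$.

Suppose that $c_p\ne0$, and put $m=n|c_p|$. The $p$--primary part of $H^2(Y)^n$ is $H^2(Y_p)^m\cong(\Z/p^2)^m$, so $|M_p|\ge p^m$. Let $V=M_p\cap C_p^m$ be the kernel of multiplication by $p$ on $M_p$. Since $pM_p\subset V$, we have $|V|^2\ge|M_p|\ge p^m$. Hence the number $e$ of coordinates which do not vanish identically on $V$ is at least $m/2$.

For $v=(v_1,\dots,v_m)\in V$, additivity of $d$ and Lemma~\ref{L:d} give
\[
f(v)-f(0)=\pm\sum_{i=1}^md(Y_p,v_i),
\]
where the sign is that of $c_p$. Each of the $e$ non-zero coordinates is uniformly distributed over $C_p$ as $v$ runs through $V$. So the average of $f(v)-f(0)$ over $V$ has absolute value $4e/p$. It follows that
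\[
\frac{2n|c_p|}{p}\le\frac{4e}{p}\le2\varepsilon n.
\]
This is impossible for $\varepsilon<1/p$, so all the $c_p$ vanish. Finally, Theorem~\ref{T:d} gives $0=d(Y)=-2c$.
\end{proof}

\subsection{The bordism group}

\begin{proof}[Proof of Theorem~\ref{T:main}]
An infinite group in $\cN$ has an element of infinite order. Use it to make $S^1$ a manifold over $G$. Then the product of $S^1$ with any compact manifold is $L^2$--acyclic. Put $N=S^1\times S^2$. For a rational homology sphere $Y$, regard $N\#Y$ as a manifold over $G$ by means of the map to $N$ which collapses the second summand. This map is a $\Q G$--homology equivalence, so $N\#Y$ defines a class $\iota(Y)\in\Om(G)$.

We claim that $\iota(Y\#Y')=\iota(Y)+\iota(Y')$. The product of $S^1$ with a 3--sphere minus three open balls is an $L^2$--acyclic bordism from $N\sqcup N$ to $N$. Choose disjoint arcs from the two incoming components to the outgoing one. Replace their neighbourhoods $B^3\times I$ with $Y^\circ\times I$ and $(Y')^\circ\times I$, where the circle indicates removal of an open ball. This does not change the $\Q G$--homology, and it produces the required bordism.

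If $Y$ bounds a rational homology ball $B$, then $N\#Y$ bounds the $L^2$--acyclic manifold $(S^1\times B^3)\natural B$. This holds in both categories. In particular, $\iota(-Y)=-\iota(Y)$. By Lemma~\ref{L:fillings}, the classes $\iota(P)$ and $\iota(Y_p)$ vanish in $\Omt(G)$.

Every element of the subgroup generated by these classes is $\iota(Y)$ for some $Y$ as in Proposition~\ref{P:independent}. By Lemma~\ref{L:fillings}, $Y$ bounds a smooth manifold $V$ whose rational intersection form is hyperbolic. Then $N\#Y$ bounds $W=(S^1\times B^3)\natural V$, with the cover trivial over $V$. We have $H_2(\wt W;\Q)=\Q G\otimes_\Q H_2(V;\Q)$, and the form is extended from that of $V$.

It remains to prove that the generators are independent. Suppose that $N\#Y$ bounds a smooth $L^2$--acyclic manifold $W'$. The manifold $E=(S^1\times B^3)\natural(Y\times I)$ has boundary $(N\#Y)\sqcup-Y$. It is homotopy equivalent to $S^1\vee Y$, with the cover trivial over $Y$, so $b_2^{(2)}(E;G)=0$. Glue $W'$ to $-E$ along $N\#Y$ to obtain a manifold $X$ with boundary $Y$. Since $N\#Y$ is $L^2$--acyclic, the Mayer--Vietoris sequence gives $b_2^{(2)}(X;G)=0$. By Proposition~\ref{P:independent}, all the coefficients of $Y$ vanish.
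\end{proof}

\subsection{Knot traces in infinite covers}

\begin{proof}[Proof of Theorem~\ref{T:knots}]
We may assume that $X$ and $\wt X$ are connected. Then $G$ is finitely generated, and hence residually finite. Let $T\subset\wt X$ be the embedded trace. Only finitely many translates of $T$ meet $T$. So there is a residually torsion-free nilpotent subgroup $H\le G$ of finite index such that $T$ embeds in $X'=\wt X/H$. Lemma~\ref{L:descent} gives a cover $\widehat X\to X'$ with vanishing form and with finitely generated torsion-free nilpotent group. It is trivial over $T$, as $T$ is simply connected.

Let $E$ be the complement of the interior of $T$ in $X'$, and let $\widehat E$ be its preimage. The cocores of the 2--handles of the lifts of $T$ form a basis of $H_2(\widehat X,\widehat E;\Q)$. The map from $H_2(\widehat X;\Q)$ to this space records intersection numbers with the generators of the second homology of these lifts, so it is zero. Hence the boundaries of the cocores are linearly independent in $H_1(\widehat E;\Q)$.

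The boundary of the cocore in $T$ is isotopic to a meridian of $K$. Attach a 2--handle to $E$ along this meridian with framing $+1$ or $-1$. Up to orientation, the two resulting manifolds are bounded by $S^3_{1}(K)$ and $S^3_{-1}(K)$. The cover extends over the handle and is trivial over the new boundary. By the linear independence above, the lifted handles create no second homology, so the cover still has vanishing form. Theorem~\ref{T:trade} and Proposition~\ref{P:bound} now give $d(S^3_{\pm1}(K))=0$. Thus $V_0$ vanishes for $K$ and for its mirror \cite{NW}, which forces $\tau(K)=0$ \cite{HW}.
\end{proof}

Since $J$ is topologically slice, its $0$--trace embeds in an exotic $\R^4$ \cite[Section~9.4]{GS}. As $\tau(J)=1$, we obtain the following.

\begin{corollary}
An exotic $\R^4$ containing the $0$--trace of $J$ is not the universal cover of a closed 4--manifold whose fundamental group lies in $\cN$ and has vanishing second $L^2$--Betti number.
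\end{corollary}

Our induction needs a central element at each step. The simplest groups that it does not reach are the lattices in $\mathrm{Sol}$.

\begin{question}
Does Theorem~\ref{T:trade} hold for all torsion-free polycyclic groups?
\end{question}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{BG} S.~Behrens and M.~Golla, \emph{Heegaard Floer correction terms, with a twist}, Quantum Topol. \textbf{9} (2018), 1--37.

\bibitem{Bohr} C.~Bohr, \emph{On the signatures of even 4--manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{132} (2002), 453--469.

\bibitem{CDW} S.~Cappell, J.~F.~Davis and S.~Weinberger, work on bordism of $L^2$--acyclic manifolds, announced in lectures by J.~F.~Davis.

\bibitem{CH} A.~Casson and J.~Harer, \emph{Some homology lens spaces which bound rational homology balls}, Pacific J. Math. \textbf{96} (1981), 23--36.

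\bibitem{Clair} B.~Clair, \emph{Residual amenability and the approximation of $L^2$--invariants}, Michigan Math. J. \textbf{46} (1999), 331--346.

\bibitem{COT} T.~Cochran, K.~Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$--signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem{DK} G.~Duchamp and D.~Krob, \emph{The lower central series of the free partially commutative group}, Semigroup Forum \textbf{45} (1992), 385--394.

\bibitem{FR} M.~Falk and R.~Randell, \emph{Pure braid groups and products of free groups}, Braids, Contemp. Math. \textbf{78}, Amer. Math. Soc., 1988, 217--228.

\bibitem{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4--manifolds}, Princeton University Press, 1990.

\bibitem{FHMT} S.~Friedl, I.~Hambleton, P.~Melvin and P.~Teichner, \emph{Non-smoothable four-manifolds with infinite cyclic fundamental group}, Int. Math. Res. Not. (2007), no.~11.

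\bibitem{GS} R.~Gompf and A.~Stipsicz, \emph{4--manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem{GRS} J.~E.~Grigsby, D.~Ruberman and S.~Strle, \emph{Knot concordance and Heegaard Floer homology invariants in branched covers}, Geom. Topol. \textbf{12} (2008), 2249--2275.

\bibitem{Hed} M.~Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. \textbf{11} (2007), 2277--2338.

\bibitem{HLR} M.~Hedden, C.~Livingston and D.~Ruberman, \emph{Topologically slice knots with nontrivial Alexander polynomial}, Adv. Math. \textbf{231} (2012), 913--939.

\bibitem{HW} J.~Hom and Z.~Wu, \emph{Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant}, J. Symplectic Geom. \textbf{14} (2016), 305--323.

\bibitem{Kaw} A.~Kawauchi, \emph{$\wt H$--cobordism I. The groups among three dimensional homology handles}, Osaka J. Math. \textbf{13} (1976), 567--590.

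\bibitem{LR} A.~S.~Levine and D.~Ruberman, \emph{Heegaard Floer invariants in codimension one}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3049--3081.

\bibitem{Lin} P.~Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. \textbf{5} (1993), 561--576.

\bibitem{Luck} W.~L\"uck, \emph{$L^2$--invariants: theory and applications to geometry and $K$--theory}, Springer, 2002.

\bibitem{NW} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{OS03} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{OS11} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem{Schick} T.~Schick, \emph{$L^2$--determinant class and approximation of $L^2$--Betti numbers}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3247--3265.

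\end{thebibliography}

\end{document}
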